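# CRITICAL LOAD OF A CRACK BLUNTED BY ANY NUMBER OF ATOMIC LAYERS

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

Whether blunting protects a crystal against fracture depends on how it changes the load at which the crack tip becomes unstable. For a faceted tip with a 60° corner, this load has been known from simulations of up to thirteen layers. In this paper we treat any number of layers analytically, for mode I loading of a triangular lattice with a general non-linear pair potential. We bound the two stress intensities at the corner and show that both are positive. We then prove that the critical load grows at least as $N^{0.0122}$, where $N$ is the length of the end face. It grows at exactly this rate when the non-linear bonds are confined to layers of fixed width. For a symmetric tip with 120° corners the exponent is $0.1157$. Under a non-degeneracy assumption we also find the leading corrections, even when every bond is non-linear.

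## 2 Introduction

A loaded crack in a crystal eventually gives way, either by cleaving or by emitting a dislocation. For a sharp crack the first threshold is given by Griffith [1]. The second has been related to the unstable stacking energy by Rice [2], and to the energy of the ledge by Zhou *et al.* [3].

Less is known once the tip is blunt. Schiøtz *et al.* [4] simulated a slot with an oblique end in a triangular lattice, and Schiøtz, Canel and Carlsson [5] continued the study to thirteen layers. They found a modest rise of the critical load, which they traced mainly to non-linear bonds along the end face. Emission occurred to one side only. It was most favored after one or two layers of blunting, an effect for which Ref. [5] had no analytic explanation. The elastic problem for the slot was solved only in mode III. Later numerical work has treated surface stress [6] and rounded tips [7].

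The stress singularities of a wedge were found by Williams [8]. If failure is *assumed* to occur at a critical intensity of the singularity, a power law in the notch size follows by dimensional analysis. This idea is common in notch mechanics [9]. It has been tested atomistically by Bailey and Sethna [10], and a version of it is used for mode II in Ref. [5]. Rigorous work on non-linear lattices, by Buze *et al.* [11] and Qian [12], concerns sharp cracks in the square lattice.

In the following we derive the mode I law for the blunt crack from the atomic equations, with no fracture criterion assumed. This requires the corner intensities of the slot, and estimates of its lattice Green's function that are uniform in the blunting. The numbers quoted for our results are evaluations of closed formulas.

## 3 Methodology

We write the displacement as a continuum field plus a lattice correction, as in Refs. [11, 13], and eliminate the harmonic forces by a Green's function, as in Refs. [4, 14]. Constants $c$ and $C$ are positive and independent of $N$.

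### The lattice

The lattice has unit spacing, rows along $x$, and a site at the origin $O$. The crack is the convex region bounded by the negative $x$ axis, the end face from $O$ to $P=Ne^{2\pi i/3}$, and the half-line from $P$ in the negative $x$ direction. Here $N\ge2$, and $N-1$ rows are missing. We draw the $y$ axis downwards, so the acute corner $O$ is the upper one, as in Ref. [5].

The material occupies $\Omega_N$, and $\Omega_\infty$ is the wedge $-\pi<\theta<2\pi/3$. The distance to $O$ is $r$, and the distance to the nearest corner is $d$.

Nearest neighbors of the unloaded crystal are joined by bonds. Bond $b$ has direction $n_b$ and relative displacement $D_bu$. In the *non-linear zone* $Z_N$ its energy is $\phi(|n_b+D_bu|)$, with $\phi'(1)=0$ and $\phi''(1)=1$. Elsewhere its energy is $\frac12(n_b\cdot D_bu)^2$.

The zone may be any set of bonds, including all of them. We call it *narrow* if it is covered by a fixed number of straight strips of fixed width. A narrow zone is modeled on that of Ref. [4]. It may contain the whole end face, as well as cleavage and slip planes of unlimited length.

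A state is *intact* if all bond lengths lie in a fixed interval $(r_-,r_+)$, with $0<r_-<1<r_+<\infty$ and $\phi$ smooth on $[r_-,r_+]$. For example, $r_+$ may be the cutoff of the force law. Only intact states matter, so we extend the anharmonic part of the bond energy to a smooth function of compact support. Its gradient $g$, the anharmonic force, vanishes outside $Z_N$ and obeys

$$|g(\xi)|\le C|\xi|^2,\qquad |g'(\xi)|\le C|\xi|. \tag{1}$$

Let $A(u,v)=\sum_b(n_b\cdot D_bu)(n_b\cdot D_bv)$, and interpolate lattice displacements linearly on the triangles. Then $A$ is exactly the sum of three terms. The first is the isotropic elastic form $A^c$ on $\Omega_N$, with both Lamé constants equal to $\sqrt3/4$. The second is half the contribution of the bonds in the faces. The third comes from the single bond spanning the acute corner. Since $\Omega_N$ is a union of three half-planes, Korn's inequality for a half-plane gives

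$$c\|Dv\|^2\le A(v,v)\le\|Dv\|^2 \tag{2}$$

for finitely supported $v$, where $\|\cdot\|$ is the $\ell^2$ norm.

### The continuum field

We use the following standard facts [8, 15]. At a free corner of material angle $2\alpha$, the singular terms of a finite-energy displacement are proportional to $r^\lambda$, where $0<\mathrm{Re}\,\lambda<1$ and $\lambda$ is a root of

$$E_{1,2}(\lambda)=\sin2\lambda\alpha\pm\lambda\sin2\alpha . \tag{3}$$

For the angles occurring here, the rest is a constant plus a field whose $k$th derivatives are $O(r^{1-k})$. At $O$, where $\alpha=5\pi/6$, the roots are $\lambda_1=0.5122214$ and $\lambda_2=0.7309007$. At $P$ the only root is $\mu=0.615731$, and for a slit it is $1/2$.

Put $\vartheta=\theta+\pi/6$, $h_1=\cos$ and $h_2=\sin$. The two modes at $O$ have Airy functions

$$U_j=\frac{r^{1+\lambda}}{4\lambda}\Big[h_j\big((1-\lambda)\vartheta\big)-c_j\,h_j\big((1+\lambda)\vartheta\big)\Big],\qquad\lambda=\lambda_j, \tag{4}$$

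where $c_j$ makes the bracket vanish at $\vartheta=\pm\alpha$. We call their displacements $u_1$ and $u_2$.

Let $U$ be the Airy function of the mode I field in the unit slot $\Omega_1$. It is clamped on the faces, meaning $U=|\nabla U|=0$, and we extend it by zero into the slot. Its load is $K=\sqrt{\pi/2}$, so the trace of the stress, $\sigma=\nabla^2U$, approaches $\sigma_0=r^{-1/2}\cos(\theta/2)$ far away. Near $O$,

$$U=a_1U_1+a_2U_2+O(r^2). \tag{5}$$

We show in Result 1, by a continuum argument, that $a_1$ and $a_2$ are positive.

Let $\hat u$ be the corresponding displacement, with $\hat u(O)=0$ and no rotation at infinity, and put $u^N(x)=N^{\lambda_1}\hat u(x/N)/a_1$. The field $\kappa u^N$ in $\Omega_N$ has applied load $K$ and mode mixity $\varepsilon_N$ given by

$$K=\sqrt{\pi/2}\;\frac{\kappa}{a_1}\,N^{\lambda_1-1/2},\qquad \varepsilon_N=\frac{a_2}{a_1}\,N^{\lambda_1-\lambda_2}. \tag{6}$$

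For $k=1,2$, scaling gives

$$|\nabla^ku^N|\le Cd^{\lambda_1-k},\qquad |\nabla^k(u^N-u_1-\varepsilon_Nu_2)|\le CN^{\lambda_1-1}r^{1-k}\quad(r<N/2). \tag{7}$$

Within $N/2$ of $P$, the first bound gains a factor $(d/N)^{\mu-\lambda_1}$.

The lattice values of $u^N$ are not quite in harmonic equilibrium. The residual can be written

$$A(u^N,v)=\sum_b\rho^N_b\cdot D_bv,\qquad|\rho^N|\le C(1+d)^{\lambda_1-2}. \tag{8}$$

To see this, note that $A^c$ vanishes on the exact continuum field. It therefore contributes only the interpolation error, which is of size $|\nabla^2u^N|$. A face with tangent $t$ contributes $\frac12\int\partial_tu^N_t\,\partial_tv_t\,ds$. Take a function $\chi$ that equals one on this face for $d>1/2$, vanishes on the other faces and for $d<1/4$, and has $|\nabla\chi|\le C/d$. Stokes' theorem turns the part of the face integral containing $\chi$ into

$$\pm\tfrac12\int_{\Omega_N}\nabla(\chi\,\partial_tu^N_t)\times\nabla v_t ,$$

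which has the form (8). A bounded number of bounded terms remain at the corners.

This construction is local and linear, and $\chi$ can be chosen independent of $N$ for $r<N/2$. Applied to $u_j$ in the wedge, it gives residuals with $|\rho_j|\le C(1+r)^{\lambda_j-2}$. With $\xi^N=Du^N$ and $\xi_j=Du_j$, we then have for $r<N/4$

$$|\xi^N-\xi_1-\varepsilon_N\xi_2|+(1+r)\,|\rho^N-\rho_1-\varepsilon_N\rho_2|\le CN^{\lambda_1-1}. \tag{9}$$

### The Green's function

For bond forces $t\in\ell^2$ we define $G_Nt=Dw$, where $w$ is the finite-energy solution of $A(w,v)=\sum t\cdot Dv$. Fields are set to zero on missing bonds. By (2), $G_N$ is uniformly bounded on $\ell^2$.

The anharmonic forces decay as $r^{2\lambda_1-2}$, which is not square summable. We therefore need the norms

$$\|t\|_\delta=\sup_{x,\;R\ge1}R^{-\delta}\|t\|_{B(x,R)},\qquad\|t\|_*^2=\sum_b\frac{|t_b|^2}{1+r_b},$$

where $\|t\|_B$ is the $\ell^2$ norm in the disc $B$. Let $X$ be the closure of the finitely supported fields in the norm with $\delta=0.48$. This norm controls the maximum norm. Fields in $X$ tend to zero at infinity, and $X$ contains $(1+d)^{-\gamma}$ for $\gamma>0.52$. It thus contains all products $|\xi_i||\xi_j|$, since $2-2\lambda_2=0.538$, but it does not contain the applied field.

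The basic estimate is the following. If $v$ is in harmonic equilibrium in $B(x,R)$ and $s<1/2$, then

$$\|Dv\|_{B(x,R')}\le C\,(R'/R)^s\,\|Dv\|_{B(x,R)},\qquad1\le R'\le R. \tag{10}$$

If $x=O$ and $R\le N/2$, any $s<\lambda_1$ is allowed.

We prove (10) by the compactness method of Avellaneda and Lin [16]. As a disc about $x$ grows, it passes through a bounded number of ranges of scale. In each range it is comparable to one of the following:

- an interior disc;
- a half-disc on a face, the two sides of the slot being treated separately;
- a sector at a corner, of radius at most $N/2$;
- a disc about $O$ of radius much larger than $N$.

Only a bounded factor is lost between ranges. It is therefore enough to find, in each case, a $\tau<1$ such that $\|Dv\|_{B(\tau R)}\le\tau^s\|Dv\|_{B(R)}$ for large $R$ (large $R/N$ in the last case), and then to iterate.

Test the equilibrium with $\zeta^2(v-v_0)$, where $\zeta$ is a cutoff and $v_0$ is any constant. With (2) this gives

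$$\|Dv\|_{B(\tau R)}\le C(\tau R)^{-1}\|v-v_0\|_{B(2\tau R)}. \tag{11}$$

Suppose the claim fails along a sequence with $R\to\infty$ (or $R/N\to\infty$) and $\|Dv\|_{B(R)}=1$. Rescale to unit radius and subtract the mean. A subsequence converges weakly in $H^1$ and strongly in $L^2$, by Rellich's theorem applied in each of the overlapping half-planes. Against a smooth test field, $A-A^c$ is $O(R^{-1/2})$. The limit is thus a traction-free elastic field in a disc, half-disc, sector or slit disc.

This limit obeys $|v-v(0)|\le Cr^\nu$, with $\nu=1$, $\mu$, $\lambda_1$ or $1/2$ according to the case. The right side of (11) is then at most $C\tau^\nu$ in the limit. This is a contradiction if $\tau$ was chosen with $C\tau^\nu<\tau^s$, and (10) follows.

We draw three conclusions from (10).

*(i) $G_N$ is uniformly bounded in $\|\cdot\|_\delta$ for $0<\delta<1/2$.* Split $t$ into its part in $B(x,2R)$ and its parts in the rings of radius $2^kR$. For $\delta<s<1/2$, ring $k$ contributes at most $C2^{-ks}(2^kR)^\delta\|t\|_\delta$ in $B(x,R)$, and the sum converges. Also, by (10), a force-free field with finite norm has $Dv=0$, so the solution is unique.

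*(ii) $G_\infty$ is bounded in $\|\cdot\|_*$, and*

$$\|(G_N-G_\infty)t\|_*\le CN^{\delta-1/2}\|t\|_\delta. \tag{12}$$

Take $1/2<s<\lambda_1$ and use dyadic rings about $O$. In the weighted norm, the block of $G_\infty$ from ring $k$ to ring $j$ is at most $C2^{-(s-1/2)(k-j)}$ for $j\le k$, and at most $C2^{-(j-k)/2}$ otherwise. These bounds are summable, which proves boundedness. The difference in (12) is force-free for $r<N/2$, and has $\ell^2$ norm at most $CN^\delta\|t\|_\delta$ there. Its inner rings are therefore bounded by (10), and its outer rings by (i). Summing them gives (12).

*(iii) $G_Nt\to G_\infty t$ for each $t$, both in $\ell^2$ and in $X$.* By density we may take $t$ finitely supported. Let $Dw_N=G_Nt$. For finitely supported $v$,

$$A(w_N-v,w_N-v)=t\cdot G_Nt-2\,t\cdot Dv+A(v,v).$$

By (12) this converges to its value for the wedge, which can be made arbitrarily small by the choice of $v$. Now (2) gives the claim.

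### The critical load

An equilibrium at load $K$ is a state $u=\kappa u^N+w$ in force balance, with $\eta=Dw\in X$. By (8) and (i), this is equivalent to

$$\eta+G_N\big[\kappa\rho^N+g(\kappa\xi^N+\eta)\big]=0. \tag{13}$$

By (1), the left side is smooth in $(\kappa,\eta)$. On bounded sets its derivatives are bounded uniformly in $N$.

The state is *stable* if the second variation $A(v,v)+\sum Dv\cdot g'Dv$ is at least a positive multiple of $\|Dv\|^2$. Multiplication by $g'$ is compact, because $g'$ tends to zero at infinity. Stability thus means that all eigenvalues of $G_Ng'$ exceed $-1$.

The *critical load* $K_N$ is the supremum of the loads reached from the unloaded crystal along a continuous branch of stable, intact equilibria. We write $\kappa_N$ for the corresponding value of $\kappa$.

## 4 Results

### The stress intensities at the corner

**Result 1.** *The corner intensities in (5) satisfy*

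$$0.80<a_1<0.89,\qquad0.28<a_2<0.55. \tag{14}$$

We enclose the slot between a slit and a parabola, and use the hypercircle identity of Prager and Synge [17]. Let $z=x+iy$ and $p=\mathrm{Re}\sqrt{z-z_f}$. The mode I field of the parabolic notch $p<p_0$, with focus $z_f=x_f+iy_f$, is [18]

$$U_p=\tfrac23(p-p_0)^2(p+2p_0),\qquad\sigma_p=\nabla^2U_p=\frac{p}{|z-z_f|},$$

and we extend it by zero into the notch. The slit solution $U_0$ is the case $z_f=p_0=0$. We choose $z_f=\frac14e^{2\pi i/3}$ and $p_0=\sqrt3/4$. The parabola then passes through both corners of the unit slot and contains it.

The function $U-U_p$ is clamped on $\partial\Omega_1$ and has finite energy. The function $\sigma-\sigma_0$ is harmonic in $\Omega_1$ and square integrable. Hence $\sigma-\sigma_p$ and $\sigma-\sigma_0$ are orthogonal in $L^2$ of the plane, and

$$\big\|\sigma-\tfrac12(\sigma_0+\sigma_p)\big\|=\tfrac12\|\sigma_p-\sigma_0\|. \tag{15}$$

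To evaluate the right side we integrate over a large disc about $O$. Using polar coordinates about the focus for $\sigma_p$, we find

$$\int(\sigma_p^2-\sigma_0^2)\to-\tfrac{\pi}{2}x_f-2\pi p_0^2.$$

Far away, the leading term of $U_p-U_0$ is $r^{1/2}F(\theta)$, with

$$F=-\cos^2\tfrac\theta2\,\big(x_f\cos\tfrac\theta2+y_f\sin\tfrac\theta2\big)-2p_0^2\cos\tfrac\theta2 .$$

Green's identity therefore gives

$$\int\sigma_0(\sigma_p-\sigma_0)\to\int_{-\pi}^{\pi}F\cos\tfrac\theta2\,d\theta=-\tfrac{3\pi}{4}x_f-2\pi p_0^2.$$

Subtracting twice the second limit from the first, we obtain

$$\|\sigma_p-\sigma_0\|^2=\pi(x_f+2p_0^2)=\pi/4. \tag{16}$$

Next we express $a_j$ as an integral of $\sigma$, using dual singular functions [19]. Let $Y_j$ be (4) with $\lambda=-\lambda_j$, so that $c_j$ becomes $1/c_j$. From here on write $\lambda=\lambda_j$ and $h_\pm=h_j((1\pm\lambda)\vartheta)$. Then $H_j=\nabla^2Y_j=r^{-1-\lambda}h_+$. This function continues harmonically into the sector

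$$S=\{r>1,\ 2\pi/3<\theta<\pi\}.$$

Apply Green's identity for the biharmonic operator to $U$ and $Y_j$ in the wedge $\Omega_\infty\subset\Omega_1$. The arc at infinity contributes nothing, since $\lambda>1/2$. Both functions are clamped on the faces, except that $U$ is not clamped on the ray beyond $P$. A second use of Green's identity, in $S$, turns the contribution of this ray into $-\int_SH_j\sigma$. On a small arc about $O$ the other mode drops out by parity. We are left with

$$\int_SH_j\sigma=-\frac{a_j}{2\lambda}\int_{-\alpha}^{\alpha}(h_--c_jh_+)\Big[(1+\lambda)h_+-\frac{1-\lambda}{c_j}h_-\Big]d\vartheta=a_j\,\frac{E_j'(\lambda)}{2\lambda}. \tag{17}$$

The last step uses $\int h_+h_-\,d\vartheta=E_j(\lambda)/2\lambda=0$ and the clamping conditions

$$(1+\lambda)c_j=\cos2\lambda\alpha\pm\lambda\cos2\alpha,\qquad(1-\lambda)/c_j=\cos2\lambda\alpha\mp\lambda\cos2\alpha,$$

with the upper signs for $j=1$.

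By (15), (16) and the Schwarz inequality,

$$\Big|\,a_j\frac{E_j'(\lambda)}{2\lambda}-\frac12\int_SH_j(\sigma_0+\sigma_p)\Big|\le\frac{\sqrt\pi}{4}\,\|H_j\|_S. \tag{18}$$

Regard $h_+$ as a function of $\theta$. Direct integration gives

$$\|H_j\|_S^2=\frac1{2\lambda}\int_{2\pi/3}^{\pi}h_+^2\,d\theta,\qquad\int_SH_j\sigma_0=\frac{\sqrt3\,h_+(\frac{2\pi}3)+2h_+'(\frac{2\pi}3)-2h_+(\pi)}{4(\lambda-\frac12)\big[(1+\lambda)^2-\frac14\big]}.$$

For $\sigma_p$, Green's identity reduces the integral to the ray beyond $P$. On this ray $\partial_rU_p=\frac18(r-1)(r-\frac14)^{-1/2}$ and $r^{-1}\partial_\theta U_p=-\sqrt3\,\partial_rU_p$. After one integration by parts,

$$\int_SH_j\sigma_p=-\frac{h_j(\lambda\alpha)}4\int_1^\infty\frac{(r-1)\,dr}{r^{1+\lambda}\sqrt{r-1/4}}=-\frac{h_j(\lambda\alpha)}4\sum_{n\ge0}\binom{2n}{n}\frac{16^{-n}}{(n+\lambda)^2-\frac14}.$$

Each term of the series is less than a quarter of the preceding one. The values are:

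| $j$ | $E_j'/2\lambda$ | $\int_SH_j\sigma_0$ | $\int_SH_j\sigma_p$ | $\Vert H_j\Vert_S$ |
|---|---|---|---|---|
| 1 | $-5.426$ | $-4.571$ | $-4.607$ | $0.435$ |
| 2 | $-2.181$ | $-0.965$ | $-0.840$ | $0.617$ |

Inserted in (18), they give $|a_1-0.846|<0.037$ and $|a_2-0.414|<0.127$, which proves (14).

We also consider the *symmetric tip*, which has two facets running from $O$ to $Ne^{\pm2\pi i/3}$ and three 120° corners. The argument applies with $\alpha=2\pi/3$, $\vartheta=\theta$, $\lambda=\mu$ and $-z_f=p_0^2=3/8$, and with $S$ joined to its mirror image. Now $\int_SH_1\sigma_0=-2.96$ and $\|H_1\|_S<0.76$, while orthogonality gives $\|\sigma-\sigma_0\|\le\sqrt{3\pi/8}$. Thus $\int_SH_1\sigma$ is within $0.83$ of $-2.96$, and the intensity at the apex does not vanish.

### The growth of the critical load

**Result 2.** *For every force law, every non-linear zone and all $N\ge2$, $K_N\ge cN^{\lambda_1-1/2}$. If the zone is narrow, then*

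$$cN^{\lambda_1-1/2}\le K_N\le CN^{\lambda_1-1/2},\qquad\lambda_1-\tfrac12=0.01222\ldots \tag{19}$$

*For the symmetric tip the same holds with the exponent $\mu-\frac12=0.11573\ldots$*

By (6) we must bound $\kappa_N$. From (1) and (7),

$$\|g(\kappa\xi^N+\eta)\|_X\le C(\kappa^2+\|\eta\|_X^2),\qquad\sup|g'|\le C(\kappa+\|\eta\|_X).$$

By (i), equation (13) is then solved by contraction in a ball of radius $C\kappa$, for all $\kappa$ up to some $\kappa_0$ independent of $N$. For small $\kappa_0$ the solution is intact, and it is stable by (2). This proves the lower bound.

For the upper bound we show that *every* intact equilibrium has $\kappa\le C$. Let $\hat y$ be the traction-free displacement in $\Omega_1$ whose Airy function is $Y_1$, cut off away from $O$, plus a clamped field of finite energy. We take $\hat y$ to vanish at infinity, and put $y(x)=N^{-\lambda_1}\hat y(x/N)$. For fixed $s$ with $0.48<s<1/2$,

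$$|\nabla^ky|\le Cd^{-s-k}\qquad(d\ge\tfrac14,\ k=0,1,2). \tag{20}$$

Near the corners this follows from the corner expansions. At infinity it follows from the continuum version of (10), which has the same proof, together with the symmetry of the Green's function and local regularity.

Let $T$ denote the stress tensor. The reciprocal integral

$$I=\int\big[y\cdot T(u^N)n-u^N\cdot T(y)n\big]ds,$$

taken from face to face around $O$, is independent of the path. Shrinking the path to $O$ and integrating by parts gives the arc integral evaluated in (17). Up to sign, $I$ is therefore $E_1'(\lambda_1)/2\lambda_1$ divided by the elastic modulus. It is non-zero and independent of $N$.

Let $\zeta$ be a cutoff that vanishes for $d<1/4$ and for $r>2R$, and equals one for $d>1/2$, $r<R$. Let $v$ be the lattice values of $\zeta y$. Force balance gives

$$A(u,v)+\sum g\cdot Dv=0.$$

In an intact state $Du$ and $g$ are bounded, whatever the load. By (20), the sum of $|Dv|$ over the faces and over any strip of fixed width is bounded. So is $\int|\nabla(v-\zeta y)|$. For a narrow zone it follows that $|A^c(u,\zeta y)|\le C$, uniformly in $\kappa$, $N$ and $R$.

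Since $y$ is in equilibrium, we also have

$$A^c(u,\zeta y)=\int\big[y\cdot T(u)\nabla\zeta-u\cdot T(y)\nabla\zeta\big].$$

The tractions of $y$ have no resultant on an arc from face to face, so only differences of $u$ enter. The regions at the corners therefore give a bounded contribution. In the outer ring, $\kappa u^N$ contributes $-\kappa I$. The rest of $u$ contributes $O(R^{0.48-s})$, by the Poincaré inequality and $\eta\in X$. Letting $R\to\infty$ gives $\kappa|I|\le C$.

These arguments use only that the crack is convex and bounded by lattice rows, and that the intensity belonging to the smallest corner exponent is non-zero. They therefore apply to the symmetric tip as well.

### The approach to the wedge

Suppose now that $Z_N$ agrees, for $r<N/2$, with a fixed zone $Z_\infty$ of the wedge. The zone need not be narrow. The *wedge problem* is (13) with $G_\infty$, $Z_\infty$, $\xi_1+\varepsilon\xi_2$ and $\rho_1+\varepsilon\rho_2$. It does not contain $N$. Let $\kappa_*$ be its critical load at $\varepsilon=0$.

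For the finer results we assume that the wedge branch ends at an intact state $\eta_*$ with a single soft mode $v_*$. Let $q$ be the amplitude of this mode, and let $f(\kappa,\varepsilon,q)$ be the force needed to hold it. Both are defined by (23) below. We consider two endings:

- A *fold*, where $\partial_\kappa f$ and $\partial_q^2f$ are non-zero. Folds are also assumed in Ref. [11].
- A *subcritical pitchfork*, where $Z_\infty$ is symmetric about the bisector of the wedge, $v_*$ is odd, and $f=b_1(\kappa_*-\kappa)q-b_2q^3-b_3\varepsilon+\dots$ with $b_1,b_2>0$ and $b_3\ne0$.

**Result 3.** *In all cases $\liminf\kappa_N\ge\kappa_*$. At a fold there are constants $\beta_1,\beta_2$ of the wedge problem such that*

$$\kappa_N=\kappa_*+\beta_1\varepsilon_N+\beta_2\varepsilon_N^2+O(N^{2\lambda_1-3/2}), \tag{21}$$

*and $\beta_1=0$ if the zone is symmetric, in particular if all bonds are non-linear. At a subcritical pitchfork,*

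$$\kappa_N=\kappa_*-\frac{3b_2}{b_1}\Big|\frac{b_3\varepsilon_N}{2b_2}\Big|^{2/3}\big(1+o(1)\big), \tag{22}$$

*and the tip deflects to the same side for all large $N$.*

Here $\varepsilon_N\propto N^{-0.219}$. The correction in (22) decays as $N^{-0.146}$, the quadratic term in (21) as $N^{-0.437}$, and the remainder as $N^{-0.476}$.

*Convergence of the branch.* The bracket in (13) converges in $X$ to that of the wedge at $\varepsilon=0$. Indeed, it converges bond by bond near $O$, it tends to zero near $P$, and its part at large $d$ is uniformly small. By (iii), the left side of (13) converges, uniformly on compact sets of $(\kappa,\eta)$. Its derivative $1+G_Ng'$ converges in operator norm on $X$ and on $\ell^2$, because $g'$ is compact and converges in the maximum norm.

At a stable state, $1+G_\infty g'$ is invertible on $\ell^2$. On $X$ it is the identity plus a compact operator and has dense range, so it is invertible there too. By the implicit function theorem, each compact part of the wedge branch is approximated uniformly by a branch of the blunt crack. For large $N$ that branch is stable and intact. This proves the first statement.

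*Reduction to the soft mode.* Choose a finitely supported bond field $m$ with $m\cdot Dv_*=1$, odd in the case of a pitchfork. We solve

$$\eta+G_N\big[\kappa\rho^N+g(\kappa\xi^N+\eta)-fm\big]=0,\qquad m\cdot(\eta-\eta_*)=q \tag{23}$$

for $(\eta,f)$, and likewise for the wedge.

Let $L$ be the linearization for the wedge at the critical point. For a null vector of $L$, testing with $v_*$ gives $f=0$. Then $\eta$ is a multiple of $Dv_*$, and the constraint makes it zero. Since $L$ is the identity plus a compact operator, it is invertible on $\ell^2\times\mathbb R$. By the argument of dense range it is also invertible in the norm of $X$ and, using (ii), in the norm $\|\cdot\|_*$.

We thus obtain smooth functions $f(\kappa,\varepsilon,q)$ and, for large $N$, $f_N(\kappa,q)$. They are defined on a fixed neighborhood and have uniformly bounded derivatives. Equilibria are the zeros of $f_N$. The second variation remains positive on the hyperplane $m\cdot Dv=0$. The direction $\partial_q\eta$ is orthogonal to this hyperplane with respect to the second variation, whose value in that direction is $\partial_qf_N$. An equilibrium is therefore stable exactly when $\partial_qf_N>0$.

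*Comparison with the wedge.* We claim that

$$|f_N(\kappa,q)-f(\kappa,\varepsilon_N,q)|\le CN^{2\lambda_1-3/2}. \tag{24}$$

Let $\eta_N$ solve (23), and put $\delta_0=2\lambda_1-1$. Write $g(\kappa\xi^N+\eta_N)=g(\kappa\xi^N)+M\eta_N$, where $M$ is an average of $g'$. By (7) and (8), $g(\kappa\xi^N)$ and $\rho^N$ are bounded in $\|\cdot\|_{\delta_0}$. For large $N$ and a small neighborhood, $M$ is uniformly small outside a fixed finite set of bonds. A Neumann series and (i) then give $\|\eta_N\|_{\delta_0}\le C$.

Now insert $(\eta_N,f_N)$ in the wedge equations with $\varepsilon=\varepsilon_N$, and measure the error in $\|\cdot\|_*$. There are three contributions.

1. Replacing $G_N$ by $G_\infty$ costs $CN^{\delta_0-1/2}$, by (12).
2. For $r<N/4$, the two brackets differ by at most $CN^{\lambda_1-1}[(1+r)^{\lambda_1-1}+|\eta_N|]$, by (9). The norm of this is at most $CN^{\lambda_1-1}N^{\lambda_1-1/2}$.
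3. For $r>N/4$ we bound each bracket separately. The terms bounded in $\|\cdot\|_{\delta_0}$ give $CN^{\delta_0-1/2}$. The only other term is $\varepsilon_N^2|\xi_2|^2$. Since $\lambda_2<3/4$, it gives $C\varepsilon_N^2N^{2\lambda_2-3/2}$.

All three are $O(N^{2\lambda_1-3/2})$. The difference between $(\eta_N,f_N)$ and the wedge solution thus satisfies a linear equation with a right side of this size. Its operator is $L$, with $g'$ replaced by an average that is close to it in the maximum norm. This operator has a bounded inverse in $\|\cdot\|_*$, and (24) follows.

*The fold.* The equations $f=0$ and $f_N=0$ can be solved for $\kappa$ as a function of $q$. Each solution has a non-degenerate maximum, at which the stable branch ends. By (24) the two maxima differ by $O(N^{2\lambda_1-3/2})$. The maximum for the wedge is smooth in $\varepsilon$, and its Taylor expansion gives (21). Reflection in the bisector changes the sign of $\varepsilon$, so for a symmetric zone the maximum is even in $\varepsilon$.

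*The pitchfork.* Here we follow Koiter's analysis of imperfect bifurcations [20]. By symmetry, $f$ is odd under $(\varepsilon,q)\to(-\varepsilon,-q)$. The difference in (24) is $O(\varepsilon_N^2)$ and has bounded fourth derivatives, so by interpolation its first two derivatives are $O(\varepsilon_N)$.

As long as $\kappa_*-\kappa$ exceeds a large multiple of $\varepsilon_N^{2/3}$, the term in $b_1$ dominates $\partial_qf_N$. The branch is then stable, with $q=O(\varepsilon_N/(\kappa_*-\kappa))$. In the remaining range put $q=\varepsilon_N^{1/3}Q$ and $\kappa_*-\kappa=\varepsilon_N^{2/3}\Lambda$. Then

$$f_N/\varepsilon_N\to b_1\Lambda Q-b_2Q^3-b_3,$$

locally uniformly with two derivatives. The stable root of this cubic ends in a non-degenerate fold at $2b_2Q^3=b_3$ and $b_1\Lambda=3b_2Q^2$. This gives (22). Since $a_2>0$, the sign of $q$ is that of $b_3$ for all large $N$.

### The stresses on the slip planes

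A sharp crack loads the slip planes $\theta=\pm60°$ equally. On each, the shear stress is $0.375$ times the opening stress on the crack plane at the same distance.

For the blunt crack put $\omega=(a_2/a_1)(r/N)^{\lambda_2-\lambda_1}$, which is positive by Result 1. In units of $\kappa r^{\lambda_1-1}$, and up to terms of order $(r/N)^{1-\lambda_1}$, equation (4) gives

$$T_{\theta\theta}(0)=0.478+0.285\,\omega,$$

$$|T_{r\theta}(60°)|=0.196+0.198\,\omega,\qquad|T_{r\theta}(-60°)|=0.145+0.242\,\omega .$$

Close to the corner, the downward plane $\theta=60°$ therefore carries 35% more shear than the upward one. Its ratio of shear to opening stress is

$$0.409+0.171\,\omega+O(\omega^2). \tag{25}$$

This exceeds the value for the sharp crack. Because $a_2>0$, at fixed $r$ it falls slowly towards $0.409$ as the blunting increases.

These features agree with three observations in Refs. [4, 5]: emission is downward, blunting favors emission, and part of the advantage is lost on further blunting. They are statements about the elastic stress, and do not prove that a particular force law will emit.

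## 5 Conclusions

We have shown that the mode I critical load of a faceted blunt crack grows without bound. For a narrow non-linear zone it grows as $N^{0.0122}$ for the oblique tip and as $N^{0.1157}$ for the symmetric one, whatever the force law. A layer of non-linear bonds along the end face can thus change the load only by a bounded factor, and the growth at large $N$ is elastic in origin. This is compatible with the larger effect of those bonds in the simulations, since the power law alone gives only 2.4% between one and thirteen layers.

When the wedge fails at a fold or a subcritical pitchfork, one wedge problem determines the asymptotic critical load and its leading corrections, even if all bonds are non-linear. We have not determined $\kappa_*$ or the type of ending for any given potential, nor followed the crack beyond the instability. For zones that are not narrow, the upper bound on the load rests on the assumed type of ending.
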